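\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\mk}{\mathsf{m}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Post's problem in inadmissible recursion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study \emph{Post's problem} in $\beta$-recursion theory, i.e.\ the question for which limit ordinals $\beta$ there are two $\beta$-r.e.\ sets neither of which is weakly $\beta$-recursive in the other.
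The answer is known to be positive if $\beta$ is weakly admissible or its projectum $\beta^{*}$ is regular, and S.~D.~Friedman conjectured in 1978 that it is negative in all other cases.
We refute this conjecture and decide all those cases.
If $\kappa$ and $\theta$ are the $\Sigma_{1}$-cofinalities of $\beta$ and $\beta^{*}$, the answer there is positive exactly when some partial $\Sigma_{2}$ function from $\theta$ to $\max(\kappa,\theta)$ is not $\beta$-finite.
When there is no such function, every $\beta$-r.e.\ set is $\beta$-recursive or weakly complete.
The latter happens for $\aleph_{\omega}^{L}\cdot\omega$, while a countable collapse of this ordinal is a counterexample to the conjecture.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The reach of the Friedberg-Muchnik theorem}\label{intro}
Friedberg and Muchnik solved Post's problem by constructing two recursively enumerable sets of incomparable degree (\cite{post,friedberg,muchnik}).
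A central theme of generalised recursion theory is how little one must assume about the domain of computation for this theorem to survive.
In \emph{$\beta$-recursion theory}, introduced by Friedman and Sacks in \cite{FS}, the domain is the level $S_{\beta}$ of Jensen's hierarchy for an \emph{arbitrary} limit ordinal $\beta$, and `$\beta$-r.e.' means `$\Sigma_{1}$-definable over $S_{\beta}$'.
Following \cite{neg1}, Post's problem for $\beta$ is the question whether
\begin{equation}\tag{$*$}\label{star}
\text{there are $\beta$-r.e.\ sets $A,B$ such that $A\not\leq_{w\beta}B$ and $B\not\leq_{w\beta}A$.}
\end{equation}
Here $\leq_{w\beta}$ is weak $\beta$-reducibility; all definitions may be found in Section \ref{prelim}.
The known positive results are stated in terms of the $\Sigma_{1}$-projectum $\beta^{*}$ of $\beta$.
Throughout, `$\beta^{*}$ is regular' and `$\beta^{*}$ is singular' refer to $\beta$-recursive functions.
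\begin{thm}[Sacks-Simpson, Friedman]\label{known}
If $\beta$ is weakly admissible or $\beta^{*}$ is regular, then \eqref{star} holds.
\end{thm}
Friedman showed in \cite{neg1} that \eqref{star} can fail.
In the introduction to that paper he raises the problem of determining exactly when \eqref{star} holds, and proposes the following answer.
\begin{conj}[Friedman, 1978]\label{fconj}
The statement \eqref{star} holds if and only if $\beta$ is weakly admissible or $\beta^{*}$ is regular.
\end{conj}
We decide \eqref{star} for every limit ordinal not covered by Theorem \ref{known}. For the conjecture, the outcome is as follows.
\begin{enumerate}
\item[(a)] Conjecture \ref{fconj} is true whenever $\beta^{*}$ is a cardinal of $L$.
\item[(b)] Conjecture \ref{fconj} is false in general. In the remaining cases, \eqref{star} depends on $\Sigma_{2}$-definability over $S_{\beta}$.
\end{enumerate}
We give some background and list our questions in Section \ref{questions}. The exact criterion is stated in Section \ref{answers}.

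\subsection{Questions about singular projecta}\label{questions}
First of all, Theorem \ref{known} is due to Sacks and Simpson for admissible $\beta$ (\cite{SS}), and to Friedman for inadmissible $\beta$ (\cite{beta,without}).
For the weakly admissible case we also refer to Maass' admissible collapse (\cite{maass}), and for a survey to \cite{CF}.
The ordinals left over are the strongly inadmissible $\beta$ for which $\beta^{*}$ is singular.

\smallskip

Secondly, Friedman's negative solutions in \cite{neg1,neg2} use Fodor's lemma in the manner of Silver's theorem on singular cardinals, the basic example being $\beta^{*}=\aleph_{\omega_{1}}^{L}$.
This method needs $\beta^{*}$ to have uncountable cofinality, and so does not apply to an ordinal as simple as $\aleph_{\omega}^{L}\cdot\omega$.

\smallskip

Thirdly, the resulting reductions are not uniform, as they use a bounded subset of $\beta^{*}$ as a parameter.
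Such a set is automatically $\beta$-finite if it is constructible and $\beta^{*}$ is a cardinal of $L$, but Conjecture \ref{fconj} makes no such assumption.
We are led to the following questions, which to our knowledge have remained open.
\begin{enumerate}
\item[(Q1)] Can \eqref{star} fail when $\beta^{*}$ has $\Sigma_{1}$-cofinality $\omega$, for instance for $\aleph_{\omega}^{L}\cdot\omega$?
\item[(Q2)] Can \eqref{star} hold when $\beta$ is strongly inadmissible and $\beta^{*}$ is singular?
\item[(Q3)] For exactly which limit ordinals does \eqref{star} hold?
\end{enumerate}

\subsection{Answers in terms of \texorpdfstring{$\Sigma_{2}$}{Sigma-2}-definability}\label{answers}
Our main result reads as follows.
\begin{thm}\label{main}
Let $\beta$ be strongly inadmissible with $\beta^{*}$ singular, and let $\kappa$ and $\theta$ be the $\Sigma_{1}$-cofinalities of $\beta$ and $\beta^{*}$. Then \eqref{star} holds if and only if
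\begin{equation}\tag{$\dagger$}\label{dag}
\text{some partial $\Sigma_{2}$ function from $\theta$ to $\max(\kappa,\theta)$ is not $\beta$-finite.}
\end{equation}
If \eqref{dag} fails, then every $\beta$-r.e.\ set is $\beta$-recursive or weakly complete.
\end{thm}
For $\kappa\leq\theta$, condition \eqref{dag} just says that the $\Sigma_{2}$-projectum of $\beta$ is at most $\theta$.
The two halves of Theorem \ref{main} are proved in Sections \ref{negative} and \ref{positive}, and they yield these answers.
\begin{enumerate}
\item[(A1)] Yes: \eqref{star} fails for $\aleph_{\omega}^{L}\cdot\omega$ (Corollary \ref{truecard}).
\item[(A2)] Yes: there are examples with $\theta=\omega$ and with $\theta=\omega_{1}^{L}$ (Corollary \ref{false}).
\item[(A3)] Exactly when $\beta$ is weakly admissible, or $\beta^{*}$ is regular, or \eqref{dag} holds.
\end{enumerate}
Finally, we indicate where our methods come from.
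\begin{rem}[Earlier ideas]
Recovering a complete set from the pieces of a given set and a bounded parameter is Friedman's strategy in \cite{neg1,neg2}.
In Section \ref{negative} we replace Fodor's lemma by a condensation argument of the kind used to prove the solidity of standard parameters (see \cite{SZ}).
In Section \ref{positive} we thin out a tree so that its path meets or avoids given r.e.\ sets.
This device is familiar from the theory of $\Pi^{0}_{1}$ classes (\cite{JS}) and from Harrington's work on $\Pi^{0}_{2}$ singletons (\cite{harrington}).
Letting a construction act on guesses goes back, in the present subject, to Friedman's use of $\Diamond$ in \cite{without}.
\end{rem}

\section{Preliminaries}\label{prelim}
We recall the notions of $\beta$-recursion theory in Section \ref{brt} and the required fine structure in Section \ref{fine}. Section \ref{setup} introduces the notation shared by both proofs.

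\subsection{Recursion on limit ordinals}\label{brt}
Let $\beta$ be a limit ordinal and put $M:=S_{\beta}$, so that $M=J_{\alpha}$ for $\beta=\omega\alpha$.
We use the version of the $S$-hierarchy in which all levels are transitive.
By `$\Sigma_{n}$' we mean $\Sigma_{n}$-definable over $(M,\in)$ \emph{with parameters}.

\smallskip

A set is \emph{$\beta$-finite} if it belongs to $M$, \emph{$\beta$-r.e.}\ if it is $\Sigma_{1}$, and \emph{$\beta$-recursive} if it is $\Delta_{1}$.
A (partial) function is $\beta$-recursive if its graph is $\beta$-r.e. A \emph{$\beta$-cardinal} is a cardinal in the sense of $M$.
\begin{defi}[\cite{without}]
A set $Z\subseteq M$ is \emph{r.e.\ in} $B\subseteq M$ if there is a $\beta$-r.e.\ set $V$ such that for all $y\in M$,
\begin{equation}\label{rein}
y\in Z\leftrightarrow(\exists K,K'\in M)\big(\la y,K,K'\ra\in V\wedge K\subseteq B\wedge K'\cap B=\emptyset\big).
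\end{equation}
We write $A\leq_{w\beta}B$ if both $A$ and $M\setminus A$ are r.e.\ in $B$.
We call $B$ \emph{weakly complete} if $A\leq_{w\beta}B$ for all $\beta$-r.e.\ $A$.
\end{defi}
For $\beta$-r.e.\ $A$, only the condition on $M\setminus A$ has content.

\smallskip

The \emph{$\Sigma_{n}$-projectum} of $\beta$ is the least ordinal with a $\Sigma_{n}$ subset that is not $\beta$-finite, and $\beta^{*}$ is the $\Sigma_{1}$-projectum.
The \emph{$\Sigma_{1}$-cofinality} of a limit ordinal $\gamma\leq\beta$ is the least ordinal that some $\beta$-recursive function maps cofinally into $\gamma$.
We write $\lambda:=\beta^{*}$, we let $\kappa$ and $\theta$ be the $\Sigma_{1}$-cofinalities of $\beta$ and $\lambda$, and we put $\nu:=\max(\kappa,\theta)$.
Then $\beta$ is \emph{weakly admissible} if $\kappa\geq\lambda$, and \emph{strongly inadmissible} otherwise. The projectum is \emph{regular} if $\theta=\lambda$, and \emph{singular} otherwise.

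\subsection{Fine structure}\label{fine}
We use the following standard facts, for which we refer to \cite{jensen,SZ} and \cite{beta}.
\begin{enumerate}
\item[(F1)] $M$ is closed under rudimentary functions, and hence under $\Delta_{0}$-separation.
Each $S_{\gamma}$ is an initial segment of the canonical well-ordering $<_{J}$.
The maps $\gamma\mapsto S_{\gamma}$ and $\gamma\mapsto{<_{J}}\res S_{\gamma}$ are $\Sigma_{1}$ without parameters, uniformly in $\beta$.
For limit $\gamma$, the definable subsets of $S_{\gamma}$ belong to $S_{\gamma+\omega}$.
\item[(F2)] There is a partial function $h$, also uniformly $\Sigma_{1}$ without parameters, with the following property.
For each $\Sigma_{1}$ formula $\varphi(y,x)$ there is $n<\omega$ such that $h(n,x)$ is defined exactly when $(\exists y)\varphi(y,x)$, and is then such a $y$.
The \emph{hull} $H(X)$, which consists of the values of $h$ on tuples from $X$, is the least $\Sigma_{1}$-elementary substructure of $M$ containing $X$.
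Its transitive collapse is $S_{\gamma}$ for some limit $\gamma\leq\beta$.
\item[(F3)] Let $\gamma$ be the $\Sigma_{n}$-projectum, $n\geq1$. Then $\gamma$ is a limit ordinal, $Z\cap x\in S_{\gamma}$ whenever $Z$ is $\Sigma_{n}$ and $x\in S_{\gamma}$, and some partial $\Sigma_{n}$ function maps $\gamma$ onto $M$.
By diagonalisation, no partial $\Sigma_{n}$ function maps an element of $S_{\gamma}$ onto $M$.
Every $\Sigma_{n}$ relation is uniformised by a $\Sigma_{n}$ function.
\item[(F4)] If $\kappa<\beta$, then $\lambda<\beta$ and $\lambda$ is a $\beta$-cardinal.
For a $\beta$-cardinal $\mu>\omega$, the elements of $S_{\mu}$ are the sets that are hereditarily of size less than $\mu$ in $M$.
\end{enumerate}

\subsection{Stages, levels, and codes}\label{setup}
\emph{From now on, $\beta$ is strongly inadmissible and $\lambda$ is singular.} Thus $\omega\leq\nu<\lambda<\beta$.
\begin{lem}\label{scales}~
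\begin{enumerate}
\item A $\beta$-recursive function from $\alpha<\kappa$ to $M$ is $\beta$-finite. A $\beta$-recursive function from $\alpha<\theta$ to $S_{\lambda}$ belongs to $S_{\lambda}$.
\item There is a non-decreasing cofinal $\beta$-recursive $f:\kappa\to\beta$ with $f(0)>\lambda$. There is a strictly increasing cofinal $\beta$-recursive $g:\theta\to\lambda$ whose values are $\beta$-cardinals above $\nu$.
\item A $\beta$-recursive function from $\alpha<\nu$ to $\nu$ is bounded. No $\beta$-recursive injection maps an unbounded subset of $\nu$ into a bounded one.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), send $\xi<\alpha$ to the least $\gamma$ such that $S_{\gamma}$ contains the value at $\xi$ and a witness for it.
If $\alpha<\kappa$, this map is bounded in $\beta$, and $\Delta_{0}$-separation yields the graph.
In the second case, the range lies in some $S_{\gamma}$ with $\gamma<\lambda$, and (F3) applies.

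\smallskip

For (2), let $f_{0}:\kappa\to\beta$ and $g_{0}:\theta\to\lambda$ be $\beta$-recursive and cofinal.
The bound on witnesses just obtained shows that $\alpha\mapsto f_{0}\res\alpha$ is $\beta$-recursive, so we get $f$ by taking suprema.
If $\theta\leq\kappa$, then $j\mapsto g_{0}\res j$ is $\beta$-recursive for the same reason.
If $\kappa<\theta$, consider for $s<\kappa$ the part of $g_{0}$ witnessed in $S_{f(s)}$.
One of these parts has unbounded range, as otherwise their suprema contradict the minimality of $\theta$.
So we may take $g_{0}$ to be $\beta$-finite, and $j\mapsto g_{0}\res j$ is again $\beta$-recursive.

\smallskip

Next, $\lambda$ is a limit of $\beta$-cardinals. Suppose that $\mu$ is the largest one below $\lambda$.
Let $X$ be the hull of $\mu\cup\{\mu,\theta\}$ and the parameters of $g_{0}$ and of a partial $\Sigma_{1}$ map from $\lambda$ onto $M$.
By (F4), every element of $X\cap S_{\lambda}$ is a subset of $X$.
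Applying this to $\theta$ and then to the sets $S_{g_{0}(j)}$, we get $S_{\lambda}\subseteq X$. Hence $X=M$, contrary to (F3).

\smallskip

By (F4), the set of $\beta$-cardinals below $\lambda$ is definable over $S_{\lambda}$, hence $\beta$-finite.
Let $g_{1}(j)$ be its least element above $\nu$ and above the values of $g_{0}\res j$.
By (F3), the set of $j$ where $g_{1}$ takes a new value lies in $S_{\lambda}$, and so does its increasing enumeration.
The latter has domain $\theta$ by minimality, and composing it with $g_{1}$ gives $g$.

\smallskip

For (3), an unbounded function composed with $f$ or $g$ would contradict the minimality of $\kappa$ or $\theta$.
An injection as described is $\beta$-finite by (F3), and its inverse, extended by zero, is such an unbounded function.
\end{proof}

\begin{nota}\label{notation}
We call the ordinals $s<\kappa$ \emph{stages} and the ordinals $j<\theta$ \emph{levels}. We put $M_{s}:=S_{f(s)}$ and $U_{j}:=S_{g(j)}$. Note that $S_{\lambda}\in M_{0}$ and $\nu\in U_{0}$.
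\begin{enumerate}
\item If $Z$ is defined by $(\exists y)\varphi(y,x)$ with $\varphi$ bounded, then $Z^{s}:=\{x\in M_{s}:(\exists y\in M_{s})\varphi(y,x)\}$.
These $\beta$-finite sets increase to $Z$, and $s\mapsto Z^{s}$ is $\beta$-recursive.
\item Let $p$ be $<_{J}$-least such that $M=H(S_{\lambda}\cup\{p\})$. Fix $a\in S_{\lambda}$ such that $H(\{a,p\})$ contains $\kappa,\theta,\lambda$ and the parameters of $f$ and $g$.
\item For $e=\la n,x\ra\in S_{\lambda}$, put $[e]:=h(n,\la x,p\ra)$ and call $e$ a \emph{code} of $[e]$. Let $C$ be the $\beta$-r.e.\ set of $e$ for which $[e]$ is defined.
\item Put $H_{j}:=H(U_{j}\cup\{p\})=\{[e]:e\in C\cap U_{j}\}$. These hulls increase to $M$.
\item Put $R:=\{\la s,e\ra: s<\kappa\wedge e\in C^{s}\}$ and $c_{j}:=R\cap U_{j}$. Then $R$ is $\beta$-recursive and $\ran(c_{j})=C\cap U_{j}$.
\end{enumerate}
\end{nota}
Thus $c_{j}$ is the halting problem up to level $j$, together with the halting times. We need the following three properties of these sets.
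\begin{lem}\label{cj}~
\begin{enumerate}
\item We have $c_{j}\in U_{j+1}$, and the relation `$c\neq c_{j}$' is $\beta$-r.e.\ in $j$ and $c$.
\item For every $\beta$-r.e.\ $Z$, some $\beta$-recursive function sends $\la j,c_{j}\ra$ to $Z\cap U_{j}$ for all large enough $j$.
\item We have $c_{j}\notin H_{j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from (F3), (F4), and the fact that $R$ and $g$ are $\beta$-recursive.
For (2), write the parameter of $Z$ as $[d]$.
By (F2) there is $n$, depending only on the formula defining $Z$, such that $x\in Z\leftrightarrow\la n,\la x,d\ra\ra\in C$ for $x\in S_{\lambda}$. If $d\in U_{j}$, then
\begin{equation}\label{read}
Z\cap U_{j}=\{x\in U_{j}:\la n,\la x,d\ra\ra\in\ran(c_{j})\}.
\end{equation}
For (3), suppose that $c_{j}=[d]$ with $d\in U_{j}$. Let $Z$ be the set of pairs $x=\la k,y\ra$ such that $\la k,\la x,y\ra\ra\notin\ran(c_{j})$. Then \eqref{read} fails at $x=\la n,d\ra$.
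\end{proof}

\section{Negative solutions to Post's problem}\label{negative}
We answer (Q1) by proving the first half of Theorem \ref{main}.
\begin{thm}\label{neg}
If \eqref{dag} fails, then every $\beta$-r.e.\ set is $\beta$-recursive or weakly complete. In particular, \eqref{star} fails.
\end{thm}
In Section \ref{cond} we show that \emph{any} set outside $H_{j}$ defines $c_{j}$.
In Section \ref{dich} we show that a $\beta$-r.e.\ set which is not $\beta$-recursive has pieces outside every $H_{j}$.
The failure of \eqref{dag} is needed only to collect the relevant pieces and definitions in one parameter.

\subsection{A condensation lemma}\label{cond}
This is the only place where the minimality of $p$ is used.
\begin{lem}\label{key}
If $a\in U_{j}$ and $z\in M\setminus H_{j}$, then $c_{j}\in H(\{z,j,a,p\})$.
\end{lem}
\begin{proof}
Put $N:=H(\{z,j,a,p\})$ and $X:=H((N\cap U_{j})\cup\{p\})$.
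Then $U_{j}\in N$, $a\in X\subseteq N$, and $X\cap U_{j}=N\cap U_{j}$.
Let $\pi_{X}:S_{\gamma}\to X$ and $\pi_{N}:S_{\delta}\to N$ be the inverses of the transitive collapses, and note that $\gamma\leq\delta$.
Since $U_{j}$ is transitive, the two collapses agree on $N\cap U_{j}$, which they map onto $u:=\pi_{N}^{-1}(U_{j})$.

\smallskip

\emph{Claim}: $\gamma<\delta$.

\smallskip

\noindent\emph{Proof of Claim}.
The structure $S_{\gamma}$ is its own hull of $u\cup\{\bar p\}$, where $\bar p:=\pi_{X}^{-1}(p)$.
If $\gamma=\delta$, we may apply $\pi_{N}$ to this fact and obtain
\[
N=H((N\cap U_{j})\cup\{q\}),\quad\text{where } q:=\pi_{N}(\bar p).
\]
The map $\pi_{N}^{-1}\circ\pi_{X}$ then sends $S_{\gamma}$ to itself and preserves the well-ordering $<_{J}$. It therefore cannot move $\bar p$ down, so $q\leq_{J}p$.
On the other hand, $p\in N\subseteq H(S_{\lambda}\cup\{q\})$, so the latter hull is $M$.
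The minimality of $p$ gives $q=p$. But then $z\in N\subseteq H_{j}$, a contradiction. The claim follows.

\smallskip

Both $R$ and its complement are $\Sigma_{1}$ in $a$ and $p$.
Hence $\bar R:=\pi_{X}^{-1}[R\cap X]$ is definable over $S_{\gamma}$, and it belongs to $S_{\delta}$ by the claim.
The set $r:=\pi_{N}(\bar R\cap u)$ is in $N$, is a subset of $U_{j}$, and agrees with $R$ on $N\cap U_{j}$.
That $r$ and $R$ disagree on some element of $U_{j}$ is a $\Sigma_{1}$ statement with parameters in $N$.
It has no witness in $N$ and is therefore false. Thus $c_{j}=r\in N$.
\end{proof}

\subsection{Recursive or complete}\label{dich}
We now prove Theorem \ref{neg}.
\begin{proof}
Let $A$ and $B$ be $\beta$-r.e., with $A$ not $\beta$-recursive. We show that $B\leq_{w\beta}A$.
Let $\Gamma$ be the graph of $e\mapsto[e]$, and put $A':=\{e\in C:[e]\in A\}$ and $B':=\{e\in C:[e]\in B\}$.
For $s<\kappa$ and $k<\theta$, define
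\[
K_{s,k}:=\{x:(\exists e\in U_{k})\la e,x\ra\in\Gamma^{s}\}\quad\text{and}\quad Y_{s,k}:=A\cap K_{s,k}.
\]
The map $\la s,k\ra\mapsto K_{s,k}$ is $\beta$-recursive and its values cover $M$.
The piece $Y_{s,k}$ is the image of $A'\cap U_{k}$ under $\Gamma^{s}$, and is therefore $\beta$-finite by (F3).

\smallskip

\emph{Claim}: for each $j<\theta$ there are $s,k$ such that $Y_{s,k}\notin H_{j}$.

\smallskip

\noindent\emph{Proof of Claim}.
Suppose that $H_{j}$ contains all pieces. Let $D$ be the set of $\la s,k,e\ra\in\kappa\times\theta\times U_{j}$ such that $[e]$ is defined and $A\cap K_{s,k}\not\subseteq[e]$.
This set is $\beta$-r.e., hence $\beta$-finite by (F3).
Now $x\notin A$ if and only if there is $\la s,k,e\ra\in(\kappa\times\theta\times U_{j})\setminus D$ such that $[e]$ is defined and $x\in K_{s,k}\setminus[e]$; for the forward direction, take $x\in K_{s,k}$ and let $e$ be a code of $Y_{s,k}$.
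This makes $A$ $\beta$-recursive, and the claim follows.

\smallskip

Fix $j_{0}$ such that $a\in U_{j_{0}}$ and Lemma \ref{cj}(2) applies to $A'$ and $B'$ from $j_{0}$ on.
By the claim and Lemma \ref{key}, for every $j\geq j_{0}$ there are $s<\kappa$, $k<\theta$, and $n<\omega$ with
\begin{equation}\label{advice}
c_{j}=h(n,\la Y_{s,k},j,a,p\ra).
\end{equation}
The relation `$c=c_{j}$' is $\Pi_{1}$, and $Y_{s,k}$ can be computed from $s,k,l,c_{l}$ for $l=\max(k,j_{0})$.
Hence \eqref{advice} is a $\Sigma_{2}$ relation of $j,s,k,n$.
Uniformising it, we obtain partial $\Sigma_{2}$ functions $j\mapsto s_{j}$, $j\mapsto k_{j}$, and $j\mapsto n_{j}$ from $\theta$ to $\nu$ which satisfy \eqref{advice} for all $j\geq j_{0}$.
Since \eqref{dag} fails, they are $\beta$-finite.

\smallskip

Let $V$ consist of the triples $\la x,K,K'\ra$ for which there are $j\geq j_{0}$ and $e\in U_{j}$ such that
\begin{itemize}
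\item $K\cup K'=K_{s_{j},k_{j}}$ and $[e]=x$,
\item $c:=h(n_{j},\la K,j,a,p\ra)$ is defined, and
\item $e$ is not in the set computed from $\la j,c\ra$ by the function for $B'$ from Lemma \ref{cj}(2).
\end{itemize}
Then $V$ is $\beta$-r.e.
Given the first clause, the conditions $K\subseteq A$ and $K'\cap A=\emptyset$ say exactly that $K=Y_{s_{j},k_{j}}$ and $K'=K_{s_{j},k_{j}}\setminus K$.
In that case $c=c_{j}$, and the last clause says that $x\notin B$.
Since every $x$ has a code in some $U_{j}$ with $j\geq j_{0}$, the set $V$ witnesses that $M\setminus B$ is r.e.\ in $A$.
\end{proof}

\begin{cor}\label{truecard}
Conjecture \ref{fconj} holds for every limit ordinal whose $\Sigma_{1}$-projectum is a cardinal of $L$. In particular, \eqref{star} fails for $\aleph_{\omega}^{L}\cdot\omega$.
\end{cor}
\begin{proof}
By Theorem \ref{known} we may assume that $\nu<\lambda$.
If $\lambda$ is a cardinal of $L$, every constructible subset of $\nu\times\nu$ lies in $S_{\lambda}$, so \eqref{dag} fails.
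For $\aleph_{\omega}^{L}\cdot\omega$ we have $\lambda=\aleph_{\omega}^{L}$ and $\kappa=\theta=\omega$.
\end{proof}

\section{Positive solutions to Post's problem}\label{positive}
We prove the second half of Theorem \ref{main}, which completes the answer to (Q3).
\begin{thm}\label{pos}
If \eqref{dag} holds, then \eqref{star} holds.
\end{thm}
We assume \eqref{dag} throughout this section.
Each of our two sets is the complement of a path through a tree of sequences.
At certain positions the path carries one of the sets $c_{j}$. A wrong guess at such a position is eventually exposed, which makes the path a $\Pi_{1}$ set.
Between these positions the path carries imitations, chosen to mislead the possible reductions.
In Section \ref{listing} we use \eqref{dag} to distribute the requirements over the $c_{j}$. We construct the paths in Section \ref{construction} and verify their properties in Sections \ref{path} and \ref{incomp}.

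\subsection{Listing the requirements}\label{listing}
By the next lemma, each $c_{j}$ can be given a list of fewer than $\nu$ objects in such a way that nothing is left out in the long run.
\begin{lem}\label{list}
There is a partial $\beta$-recursive function $E$ on $\theta\times S_{\lambda}\times\nu$ with the following properties.
\begin{enumerate}
\item For all $j$ and $c$, the set of $\iota$ such that $E(j,c,\iota)$ is defined is bounded in $\nu$.
\item For each partial $\beta$-recursive $G$ there is $\iota<\nu$ such that, for all large enough $j$, we have $E(j,c_{j},\iota)=G(j,c_{j})$ if the latter is defined.
\end{enumerate}
\end{lem}
\begin{proof}
First of all, let $\Phi$ be any partial $\Sigma_{2}$ function on $\nu$, say $\Phi(\xi)=y\leftrightarrow(\exists z)\psi(\xi,y,z)$ with $\psi$ in $\Pi_{1}$.
Say that $e$ \emph{certifies} $\xi$ if $[e]$ is a pair $\la y,z\ra$ with $\psi(\xi,y,z)$.
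Let $\Phi_{j}$ be the restriction of $\Phi$ to the $\xi$ that are certified by some $e\in U_{j}$. These functions increase to $\Phi$.
Certification is a difference of two $\beta$-r.e.\ relations, so by Lemma \ref{cj}(2) its restriction to $U_{j}\times\nu$ can be computed from $\la j,c_{j}\ra$ for large $j$.
For such $j$ we can therefore compute $\dom(\Phi_{j})$ from $\la j,c_{j}\ra$.
Evaluating the least certifying code gives a partial $\beta$-recursive $\Phi^{\circ}$ with $\Phi^{\circ}(j,c_{j},\xi)=\Phi(\xi)$ for large $j$ and $\xi\in\dom(\Phi_{j})$.

\smallskip

Secondly, there is a partial $\beta$-recursive $b$ with values in $\nu$ such that for each $\iota<\nu$ we have $b(j,c_{j})>\iota$ for all large $j$.
If $\nu=\theta$, put $b(j,c):=j$.
Otherwise $\theta<\kappa=\nu$, and some partial $\Sigma_{2}$ function $\Psi$ maps an ordinal $\mu<\kappa$ onto an unbounded subset of $\kappa$.
Indeed, if the function from \eqref{dag} does not do so, its graph lies in $\mu\times\mu$ for some $\mu<\kappa$. The $\Sigma_{2}$-projectum is then at most $\mu$, and (F3) provides $\Psi$.
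To compute $b(j,c_{j})$, find $\dom(\Psi_{j})$, search for a stage by which $\Psi^{\circ}(j,c_{j},\xi)$ has converged for all $\xi$ in this set, and output the supremum of the values if it is below $\kappa$.
For large $j$, such a stage exists because $\mu<\kappa$, and the supremum is below $\kappa$ by Lemma \ref{scales}(3).
Since the $\Psi_{j}$ increase to $\Psi$, the function $b$ is as required.

\smallskip

Finally, the $\Sigma_{2}$-projectum is at most $\nu$ by \eqref{dag}, so some partial $\Sigma_{2}$ function $\Phi$ maps $\nu$ onto $M$.
Fix a $\beta$-finite bijection $\iota\mapsto\la n_{\iota},\xi_{\iota}\ra$ from $\nu$ to $\omega\times\nu$ and put
\[
E(j,c,\iota):=h\big(n_{\iota},\la j,c,\Phi^{\circ}(j,c,\xi_{\iota})\ra\big)\quad\text{if }\iota<b(j,c),
\]
leaving $E$ undefined otherwise. Item (1) is immediate.
Any $G$ as in (2) has the form $G(j,c)=h(n,\la j,c,\Phi(\xi)\ra)$, and we take the $\iota$ that corresponds to $\la n,\xi\ra$.
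\end{proof}
We read the values of $E$ as indices of $\beta$-r.e.\ sets.
Let $\la w,x\ra\in W$ if either $w=\la0,K\ra$ and $x\in K$, or $w=\la n+1,z\ra$ and $h(n,\la x,z\ra)$ is defined.
Write $W_{w}$ and $W_{w}^{s}$ for the sections of $W$ and $W^{s}$ at $w$.
Every $\beta$-r.e.\ set is some $W_{w}$, with $w$ depending $\beta$-recursively on the parameters.
The first clause needs no witness, so for $w=\la0,K\ra$ we have $W_{w}^{s}=K$ for all large $s$.

\subsection{The construction}\label{construction}
Fix $\eps\in\{0,1\}$. The \emph{parity} of an ordinal is that of its finite part.
A \emph{node} is a $\beta$-finite function $x$ from an ordinal $|x|<\nu$ to $S_{\lambda}$. It is a \emph{successor node} if $|x|$ is a successor.
Nodes are ordered by inclusion.
By Lemma \ref{scales}(1), every $\beta$-recursive function from an ordinal below $\nu$ to $S_{\lambda}$ is a node, and if $\kappa<\theta$ then all nodes belong to $S_{\lambda}$.

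\begin{defi}[Markers]
For a node $x$, let $e(x)$ be its $<_{J}$-least code and let $j(x)$ be the least level of parity $\eps$ with $e(x)\in U_{j(x)}$. The \emph{marker} of $x$ is
\[
\mk(x):=\la e(x),j(x),c_{j(x)}\ra.
\]
Let $\Err$ be the set of pairs $\la x,u\ra$ such that $x$ is a node, $u\in S_{\lambda}$, and $u\neq\mk(x)$.
\end{defi}
Note that $j(x)$ is the least level $j$ of parity $\eps$ such that $x\in H_{j}$.
\begin{lem}
The set $\Err$ is $\beta$-r.e.
\end{lem}
\begin{proof}
We may assume that $u=\la e,j,c\ra$ with $j$ a level of parity $\eps$. Then $u\neq\mk(x)$ if and only if one of the following $\Sigma_{1}$ conditions holds:
\begin{itemize}
\item $e\notin U_{j}$, or $e\in U_{k}$ for some $k<j$ of parity $\eps$;
\item $c\neq c_{j}$, or $e\notin\ran(c)$;
\item $[e]$ is defined and differs from $x$, or $[e']=x$ for some $e'<_{J}e$.
\end{itemize}
Here we use that $[e]$ is defined if the second condition fails.
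\end{proof}

At stage $s$, each successor node $\delta$ has a \emph{target} $t^{s}(\delta)$, which is a node extending $\delta$.
Formally, $t^{s}$ is a $\beta$-finite function on a set of successor nodes, and we put $t^{s}(\delta):=\delta$ outside its domain.
\begin{defi}[Reachability]
For nodes $x\subseteq y$, we write $x\to_{s}y$ if there is a $\beta$-finite closed set $I$ of ordinals with minimum $|x|$ and maximum $|y|$ such that for consecutive $i<i'$ in $I$,
\[
\la y\res i,y(i)\ra\notin\Err^{s}\quad\text{and}\quad y\res i'=t^{s}(y\res(i+1)).
\]
Let $T^{s}$ be the set of initial segments of the nodes $y$ with $\emptyset\to_{s}y$.
\end{defi}
Thus one moves from $x$ to $y$ by repeatedly appending a guess at the marker that has not yet been exposed, and then jumping to the target.
Since $I\in S_{\lambda}$, the relation $\to_{s}$ is $\Delta_{0}$ in $S_{\lambda},\nu,\Err^{s}$, and $t^{s}$. It is clearly reflexive and transitive.
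Each element of $I$ is determined by $y$ and the previous ones, so $I=\{i\leq|y|:x\to_{s}y\res i\}$. This has the following consequences.
\begin{enumerate}
\item[(R1)] If $x\to_{s}y$, $x\to_{s}z$, and $y\subseteq z$, then $y\to_{s}z$.
\item[(R2)] If a node $y$ is the union of a non-empty chain of nodes $y'$ with $x\to_{s}y'$, then $x\to_{s}y$.
\item[(R3)] If $x\in T^{s}$, then $\emptyset\to_{s}y$ for some $y\supseteq x$ in $\{x\}\cup\ran(t^{s})$.
\end{enumerate}
For (R2), use the set $\{i<|y|:x\to_{s}y\res i\}\cup\{|y|\}$. For (R3), cut off a witness at the first element of $I$ that is at least $|x|$.
By (R3), membership in $T^{s}$ is $\Delta_{0}$ in the same data as $\to_{s}$.

\begin{defi}[Tasks and improvements]
Let $\delta$ be a successor node. If its last entry is $\la e,j,c\ra$ and $E(j,c,\iota)=w$, we call $W_{w}$ \emph{task $\iota$ of $\delta$}.
A node $y$ \emph{serves} task $\iota$ at stage $s$ if $\la j,c,\iota,w\ra\in E^{s}$ and some initial segment of $y$ is in $W_{w}^{s}$.
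A node $y'\in M_{s}\cup\ran(t^{s})$ is an \emph{improvement} of $y$, for $\delta$ at stage $s$, if $y\to_{s}y'$ and $y'$ serves a task of $\delta$ at stage $s$ which $y$ does not.
\end{defi}
A task that is served remains served when the node is extended or the stage increases.
We now define the targets by recursion on $s<\kappa$.
\begin{itemize}
\item Put $t^{0}:=\emptyset$.
\item The domain of $t^{s+1}$ is the set of successor nodes $\delta\in M_{s}$.
If $t^{s}(\delta)$ has no improvement for $\delta$ at stage $s$, put $t^{s+1}(\delta):=t^{s}(\delta)$.
If it has an improvement which itself has none, let $t^{s+1}(\delta)$ be the $<_{J}$-least such.
Otherwise let $t^{s+1}(\delta)$ be the $<_{J}$-least improvement.
\item For limit $s$, put $t^{s}(\delta):=\bigcup_{r<s}t^{r}(\delta)$ on the union of the earlier domains.
\end{itemize}
The successor step is a $\Delta_{0}$-separation using $t^{s},M_{s},E^{s},W^{s},\Err^{s}$, and an initial segment of $<_{J}$.
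At a limit stage $s<\kappa$, the witnesses for the earlier steps are bounded as in Lemma \ref{scales}(1). Hence $\la t^{r}:r<s\ra$ is $\beta$-finite, and $t^{s}$ is rudimentary in it. The values of $t^{s}$ have length below $\nu$ by Lemma \ref{scales}(3).
Thus $s\mapsto t^{s}$ is a $\beta$-recursive function on $\kappa$, and the complement of
\[
P:=\textstyle\bigcap_{s<\kappa}T^{s}
\]
in $M$ is $\beta$-r.e.

\begin{lem}\label{mono}
For $s\leq s'<\kappa$, we have $t^{s}(\delta)\to_{s}t^{s'}(\delta)$ for all successor nodes $\delta$, and $x\to_{s'}y$ implies $x\to_{s}y$.
\end{lem}
\begin{proof}
We use induction on $s'$. The first statement follows from both induction hypotheses and the construction if $s'$ is a successor, and from (R2) if $s'$ is a limit.
For the second, let $I$ witness $x\to_{s'}y$. For consecutive $i<i'$ in $I$, the inclusion $\Err^{s}\subseteq\Err^{s'}$ and the first statement give
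\[
y\res i\ \to_{s}\ t^{s}(y\res(i+1))\ \to_{s}\ t^{s'}(y\res(i+1))=y\res i'.
\]
By induction along $I$, using (R2) at limits, we get $x\to_{s}y$.
\end{proof}

\begin{lem}\label{settle}
For every successor node $\delta$, the union $t(\delta):=\bigcup_{s<\kappa}t^{s}(\delta)$ is a node. For all large enough $s$, the node $t^{s+1}(\delta)$ has no improvement for $\delta$ at stage $s$.
\end{lem}
\begin{proof}
By Lemma \ref{list}(1), the numbers of the tasks of $\delta$ form a bounded subset of $\nu$.

\smallskip

First assume that $\nu=\kappa$. To each $s$ with $t^{s+1}(\delta)\neq t^{s}(\delta)$, assign the least task served at stage $s$ by the former node and not by the latter.
This is a $\beta$-recursive injection, so its domain is bounded in $\kappa$ by Lemma \ref{scales}(3).
Hence $t^{s}(\delta)$ is eventually constant, and both statements follow.

\smallskip

Now assume that $\kappa<\theta=\nu$, so that all nodes are in $S_{\lambda}\subseteq M_{0}$.
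The lengths $|t^{s}(\delta)|$ are bounded in $\nu$ by Lemma \ref{scales}(3), and $t(\delta)$ is a $\beta$-recursive function, so it is a node.
Fix $s$ and suppose that $t^{s+1}(\delta)$ has an improvement at stage $s$.
By construction, $y_{0}:=t^{s}(\delta)$ then has an improvement, and so does each of its improvements.
For $\alpha<\nu$, let $y_{\alpha+1}$ be the $<_{J}$-least improvement of $y_{\alpha}$, and take unions at limits.
Inductively, $\la y_{\xi}:\xi<\alpha\ra$ is $\beta$-recursive, being the union of the sequences in $S_{\lambda}$ of length at most $\alpha$ that obey this $\Delta_{0}$ recursion. It therefore lies in $S_{\lambda}$ by Lemma \ref{scales}(1).
At a limit $\alpha$, its union is a node by Lemma \ref{scales}(3) and an improvement of $y_{0}$ by (R2). So the recursion runs through all $\alpha<\nu$.
Sending $\alpha$ to the least task served by $y_{\alpha+1}$ and not by $y_{\alpha}$ now contradicts Lemma \ref{scales}(3).
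\end{proof}

\subsection{The true path}\label{path}
We show that $P$ is the path obtained by always appending the correct marker and jumping to the final target.
\begin{lem}\label{true}
There is a continuous increasing sequence $\la\tau_{\xi}:\xi<\eta\ra$ of nodes, of limit length, with $\tau_{0}=\emptyset$ and $\tau_{\xi+1}=t(\delta_{\xi})$ for $\delta_{\xi}:=\tau_{\xi}\cat\mk(\tau_{\xi})$, such that:
\begin{enumerate}
\item the levels $j_{\xi}:=j(\tau_{\xi})$ are strictly increasing and cofinal in $\theta$;
\item $\delta_{\xi}\in H_{j_{\xi}+1}$, and no function extending $\delta_{\xi}$ belongs to $H_{j_{\xi}}$;
\item $P$ is the set of initial segments of the nodes $\tau_{\xi}$;
\item $\emptyset\to_{s}\tau_{\xi}\to_{s}t^{s}(\delta_{\xi})$ for all $s<\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
We continue the recursion at a limit $\xi$ as long as the earlier levels are bounded in $\theta$.
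Whenever $\tau_{\xi}$ is a node, (2) follows from Lemma \ref{cj}, since $\tau_{\xi}\in H_{j_{\xi}}$ and a function extending $\delta_{\xi}$ displays $c_{j_{\xi}}$ at position $|\tau_{\xi}|\in U_{0}$.
In particular, the levels are strictly increasing. We prove by induction on $\xi$ that
\begin{equation}\label{ind}
\text{$\tau_{\xi}$ is a node, $\ \emptyset\to_{s}\tau_{\xi}$ for all $s$, $\ $and each $x\in P$ is comparable with $\tau_{\xi}$.}
\end{equation}
This is trivial for $\xi=0$.

\smallskip

Assume \eqref{ind} for $\xi$. Since the correct marker is never exposed, we have (4).
By Lemmas \ref{mono} and \ref{settle} and (R2), $\tau_{\xi+1}$ is a node and $\emptyset\to_{s}\tau_{\xi+1}$ for all $s$.
For comparability it suffices to consider $x\in P$ extending $\tau_{\xi}\cat u$ for some $u$.
For each $s$ there is $y\supseteq x$ with $\emptyset\to_{s}y$, and $\tau_{\xi}\to_{s}y$ by (R1).
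Hence $\la\tau_{\xi},u\ra\notin\Err^{s}$ and $t^{s}(\tau_{\xi}\cat u)\subseteq y$.
It follows that $u=\mk(\tau_{\xi})$ and that $x$ is comparable with each $t^{s}(\delta_{\xi})$, and thus with $\tau_{\xi+1}$.
This proves \eqref{ind} for $\xi+1$. Together with (2), it also shows that
\begin{equation}\label{longest}
\text{$\tau_{\xi}$ belongs to $P\cap H_{j_{\xi}}$ and extends every element of this set.}
\end{equation}

\smallskip

Next let $\xi$ be a limit with $j:=\sup_{\zeta<\xi}j_{\zeta}<\theta$, and let $\tau_{\xi}$ be the union of the earlier nodes. Clearly each $x\in P$ is comparable with $\tau_{\xi}$.
By (F3), the set $Q:=\{e\in C\cap U_{j}:[e]\in P\}$ and the function $e\mapsto|[e]|$ on $Q$ are $\beta$-finite.
Hence the function that sends $k<j$ to $\sup\{|[e]|:e\in Q\cap U_{k}\}$ is $\beta$-recursive.
By \eqref{longest}, its values are below $\nu$ and their supremum is the length of $\tau_{\xi}$. This length is therefore below $\nu$ by Lemma \ref{scales}(3).
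For $i$ below this length, $\tau_{\xi}(i)$ is the value at $i$ of $[e]$, for any $e\in Q$ with $|[e]|>i$.
So $\tau_{\xi}$ is $\beta$-recursive, and hence a node. Now (R2) completes \eqref{ind}.

\smallskip

As the levels increase strictly, the recursion stops at a limit $\eta\leq\theta$, which gives (1).
Every $x\in P$ lies in some $H_{j_{\xi}}$, so (3) follows from \eqref{longest}.
\end{proof}

The following lemma expresses that $P$ is generic relative to the trees $T^{s}$.
\begin{lem}\label{generic}~
\begin{enumerate}
\item For all large enough $\xi<\eta$, if $D$ is a task of $\delta_{\xi}$ and $D\cap P\neq\emptyset$, then $D\cap P\cap H_{j_{\xi}+1}\neq\emptyset$.
\item If $K$ is $\beta$-finite and $K\cap P=\emptyset$, there are $s<\kappa$ and $y\in P$ such that no element of $K\cap T^{s}$ is comparable with $y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W_{w}$ be a task of $\delta_{\xi}$.
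Let $s$ be so large that the corresponding value of $E$ has appeared in $E^{s}$ and that $y:=t^{s+1}(\delta_{\xi})$ has no improvement at stage $s$.
Note that $y\in P$ and $\emptyset\to_{s}y$.

\smallskip

\emph{Claim}: if some $x\in W_{w}^{s}\cap T^{s}$ is comparable with $y$, then an initial segment of $y$ is in $W_{w}$.

\smallskip

\noindent\emph{Proof of Claim}. We may assume that $y\subseteq x$.
Since $x\in M_{s}$, (R3) yields $y'\supseteq x$ in $M_{s}\cup\ran(t^{s})$ with $\emptyset\to_{s}y'$, and then $y\to_{s}y'$ by (R1).
The node $y'$ serves our task and is not an improvement of $y$. So $y$ serves the task too, and the claim follows.

\smallskip

For (1), let $\xi$ be so large that the parameters of the construction are in $H_{j_{\xi}}$.
Then $y$ and all its initial segments are in $H_{j_{\xi}+1}$, because $\delta_{\xi}\in H_{j_{\xi}+1}$ and $\nu\subseteq U_{0}$.
Given $x\in D\cap P$ for $D=W_{w}$, apply the claim with $s$ so large that $x\in W_{w}^{s}$.

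\smallskip

For (2), apply Lemma \ref{list}(2) to the constant function with value $w=\la0,K\ra$. Thus $K=W_{w}$ is a task of some $\delta_{\xi}$.
Apply the claim with $s$ so large that $W_{w}^{s}=K$, and note that no initial segment of $y$ is in $K$.
\end{proof}

\subsection{Incomparability}\label{incomp}
We now prove Theorem \ref{pos}.
\begin{proof}
Let $P$ and $P'$ be the paths constructed for the two values of $\eps$, in either order. We put primes on all objects belonging to $P'$.
The sets $A:=M\setminus P$ and $A':=M\setminus P'$ are $\beta$-r.e.
By symmetry it suffices to show that $P'$ is not r.e.\ in $A$. Suppose that it is, via $V$ as in \eqref{rein}.

\smallskip

Say that a node $x$ \emph{forces} $y$ if there are $s<\kappa$ and $\la y,K,K'\ra\in V$ such that all elements of $K'$ are initial segments of $x$, and no element of $K\cap T^{s}$ is comparable with $x$.
This relation is $\beta$-r.e., since membership in $T^{s}$ is $\Delta_{0}$ in data computed from $s$.

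\smallskip

\emph{Claim 1}: we have $y\in P'$ if and only if some $x\in P$ forces $y$.

\smallskip

\noindent\emph{Proof of Claim 1}.
Let $x\in P$ force $y$. As $P$ is a chain contained in $T^{s}$, we have $K\cap P=\emptyset$ and $K'\subseteq P$. So $y\in P'$ by \eqref{rein}.
Conversely, let $\la y,K,K'\ra\in V$ with $K\cap P=\emptyset$ and $K'\subseteq P$.
The function $\bigcup K'$ is in some $H_{j_{\xi}}$, so it does not extend $\delta_{\xi}$. Hence all elements of $K'$ are initial segments of $\tau_{\xi}$.
Let $x$ be the longer of $\tau_{\xi}$ and the node provided for $K$ by Lemma \ref{generic}(2). Then $x$ forces $y$, and Claim 1 follows.

\smallskip

For $j<\theta$, put $\ell(j):=\sup\{|y|:y\in P'\cap H_{j}\}$.

\smallskip

\emph{Claim 2}: if $j=j_{\xi}$ for large enough $\xi$, then $P'$ has exactly one element of length $\ell(j)+1$, and this element is not in $H_{j+1}$.

\smallskip

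\noindent\emph{Proof of Claim 2}.
We may assume that the parameters of the construction of $P'$ are in $H_{j}$. Let $\zeta$ be least with $j'_{\zeta}>j$.
The levels of the two paths have different parities, so for $\alpha<\zeta$ we have $j'_{\alpha}<j$, and therefore $\delta'_{\alpha}\in H_{j}$.
Hence the nodes $(t')^{s}(\delta'_{\alpha})$, for $\alpha<\zeta$ and $s<\kappa$, are in $P'\cap H_{j}$. Their union is $\tau'_{\zeta}$.
On the other hand, no extension of $\delta'_{\zeta}$ is in $H_{j+1}\subseteq H_{j'_{\zeta}}$.
Thus $\ell(j)=|\tau'_{\zeta}|$, the element in question is $\delta'_{\zeta}$, and Claim 2 follows.

\smallskip

The relations `$[e]$ is a node of length $i$' and `$[e]\in A'$' are $\beta$-r.e.
By Lemma \ref{cj}(2), we can therefore compute $\ell(j)$ from $\la j,c_{j}\ra$ for large $j$. From $\ell(j)$ we can compute an index of the $\beta$-r.e.\ set
\[
D_{j}:=\{x: x\text{ forces some node of length }\ell(j)+1\}.
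\]
By Lemma \ref{list}(2), $D_{j_{\xi}}$ is a task of $\delta_{\xi}$ for all large $\xi$.
Fix such a $\xi$, large enough for Claim 2 and Lemma \ref{generic}(1), and such that the parameters of the forcing relation are in $H_{j}$ for $j:=j_{\xi}$.

\smallskip

By Claims 1 and 2, the set $D_{j}$ meets $P$. So there is $x\in D_{j}\cap P\cap H_{j+1}$ by Lemma \ref{generic}(1).
Since $\ell(j)<\nu$ and $H_{j+1}$ is $\Sigma_{1}$-elementary in $M$, the node $x$ forces some node $y\in H_{j+1}$ of length $\ell(j)+1$.
Claim 1 gives $y\in P'$, which contradicts Claim 2.
\end{proof}

\section{Counterexamples to Friedman's conjecture}\label{counter}
To answer (Q2), it remains to show that \eqref{dag} actually occurs.
We collapse a hull that contains all the $c_{j}$, which preserves the $\Sigma_{1}$-projectum, and little else, which lowers the $\Sigma_{2}$-projectum.
\begin{thm}\label{collapse}
Let $\beta$ be strongly inadmissible with singular projectum and $\kappa=\omega$.
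There is a strongly inadmissible $\bar\beta\leq\beta$ with singular projectum which has the same $\kappa$ and $\theta$, has the cardinality of $\theta$, and satisfies \eqref{dag}.
\end{thm}
\begin{proof}
Let $S_{\bar\beta}$ be the transitive collapse of $N:=H(\theta\cup\{a,p\}\cup\{c_{j}:j<\theta\})$, and write $\bar x$ for the image of $x\in N$.
The collapse fixes $\theta$, so $\theta<\bar\lambda$.
The $\Sigma_{1}$ definitions of $f$ and $g$ yield cofinal $\bar\beta$-recursive functions $\bar f:\omega\to\bar\beta$ and $\bar g:\theta\to\bar\lambda$.

\smallskip

First of all, the $\Sigma_{1}$-projectum of $\bar\beta$ is $\bar\lambda$.
Every element of $N$ has a code in $N$, so a partial $\bar\beta$-recursive function maps $S_{\bar\lambda}$ onto $S_{\bar\beta}$. By (F3), the projectum is at most $\bar\lambda$.
Conversely, $\bar c_{j}$ satisfies the $\Pi_{1}$ definition of $c_{j}$ in $S_{\bar\beta}$.
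Hence \eqref{read} holds there, and it shows that all bounded $\bar\beta$-r.e.\ subsets of $\bar\lambda$ are $\bar\beta$-finite.

\smallskip

Secondly, the $\Sigma_{1}$-cofinality of $\bar\lambda$ in $S_{\bar\beta}$ is $\theta$.
Suppose that $k:\mu\to\bar\lambda$ is $\bar\beta$-recursive and cofinal, with $\mu<\theta$.
Then $\{\la\xi,j\ra:k(\xi)<\bar g(j)\}$ is $\bar\beta$-finite and yields a cofinal map from $\mu$ to $\theta$ in $S_{\bar\beta}\subseteq M$. This contradicts Lemma \ref{scales}(3).

\smallskip

Finally, $c_{k}=c_{j}\cap U_{k}$ for $k\leq j$, and finite sequences from $\theta$ can be coded by single ordinals below $\theta$.
So every element of $S_{\bar\beta}$ has the form $h(n,\la\xi,\bar c_{j},\bar a,\bar p\ra)$, computed in $S_{\bar\beta}$, with $n<\omega$ and $\xi,j<\theta$.
This gives a partial function $\Phi$ from $\theta$ onto $S_{\bar\beta}$ that is $\Sigma_{2}$ over $S_{\bar\beta}$.
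The identity function on $\{\xi\in\dom(\Phi):\xi\notin\Phi(\xi)\}$ witnesses \eqref{dag} for $\bar\beta$.
\end{proof}

\begin{cor}\label{false}
Conjecture \ref{fconj} is false. There is a countable counterexample with $\kappa=\theta=\omega$, and there is a counterexample with $\kappa=\omega$ and $\theta=\omega_{1}^{L}$.
\end{cor}
\begin{proof}
Apply Theorem \ref{collapse} to $\aleph_{\omega}\cdot\omega$ and $\aleph_{\omega_{1}}\cdot\omega$, both computed in $L$, and use Theorem \ref{pos}.
\end{proof}
Since Theorem \ref{collapse} gives $\bar\beta\leq\beta$, even the least ordinal with $\kappa=\theta=\omega<\beta^{*}$ is a counterexample.
We close with a remark on the scope of our results.
\begin{rem}[Strong reducibility]
The $\beta$-degrees are defined by the transitive reducibility $\leq_{\beta}$, which implies $\leq_{w\beta}$ (see \cite{without}).
Hence Theorem \ref{pos} also provides incomparable $\beta$-r.e.\ degrees.
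Theorem \ref{neg}, like Friedman's conjecture, concerns $\leq_{w\beta}$ only. We make no claim about the structure of the $\beta$-r.e.\ sets under $\leq_{\beta}$ when \eqref{dag} fails.
\end{rem}

\end{document}
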